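# Collective Emission in Nonlocal Quantum Optics: The $t^{-2/3}$ Law and the Shape of the Cloud

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how a continuous cloud of two-level atoms releases a single photon, in dimension $d=2$ or $3$. Let $P(t)$ be the probability that the atoms are excited at time $t$ after the arrival of a smooth resonant pulse. For a uniform ball we prove that $P(t)\sim Ct^{-2/3}$ and identify the constant. Every uniform cloud with smooth boundary and no cavities satisfies $ct^{-2/3}\le P(t)\le Ct^{-2/(d+2)}$. If the boundary is analytic and positively curved, the rate $t^{-2/3}$ can be attained only by a body of constant width. For an arbitrary bounded, compactly supported density, $P(t)\le Ct^{-1/(d+1)}$. Neither the cloud nor the coupling is assumed to be small.

## 1. Introduction

This paper concerns the long-time dynamics of a single excitation shared between a scalar field and a cloud of two-level atoms, in the model of Kraisler and Schotland [14]. The cloud has a bounded, compactly supported density $\rho\ge0$ on $\mathbb R^d$, where $d\in\{2,3\}$. Let $\Omega>0$ be the atomic frequency and $g>0$ the coupling, and set the speed of light equal to one. The photon amplitude $\psi$ and the atomic amplitude $\phi$ obey

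$$
i\partial_t\begin{pmatrix}\psi\\ \phi\end{pmatrix}=H\begin{pmatrix}\psi\\ \phi\end{pmatrix},\qquad H=\begin{pmatrix}\Lambda&v\\ v&\Omega\end{pmatrix},\qquad \Lambda=(-\Delta)^{1/2},\quad v=g\sqrt\rho. \tag{1.1}
$$

The operator $H$ is self-adjoint on $L^2(\mathbb R^d)\oplus L^2(D)$, where $D=\{\rho>0\}$.

For finitely many weakly coupled atoms with a Gaussian form factor, Hoskins, Kaye, Rachh and Schotland [12] describe the atomic amplitudes by finitely many exponentials and a $t^{-3}$ tail. They also discuss a continuum limit of that regularized model. Hiltunen, Kraisler, Schotland and Weinstein [11] studied the bound states of (1.1) and computed individual resonances of small inclusions. Their numerical resonances accumulate at $\Omega$, and they predicted that this would make the dynamics differ from that of [12].

Later work on the model includes limiting absorption and inverse scattering [4] and an exactly solvable one-dimensional example [13]. In physics, emission from a uniform sphere is a standard problem [17], slow collective decay has been observed in cold gases [10], and algebraic ringing is known in a solvable one-way model [1]. We know of no earlier decay law for (1.1) with a continuous, compactly supported cloud.

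We send a photon at the cloud and ask how long the atoms keep it. Fix a compact interval $I\subset(0,\infty)$ with $\Omega$ in its interior. A *pulse* is a smooth function $f:\mathbb R\to L^2(S^{d-1})$ supported in $I$. It is *resonant* if $f(\Omega)\ne0$. The associated free wave is

$$
\psi_{\rm in}(t)=\int e^{-i\omega t}E_\omega f(\omega)\,d\omega,\qquad E_\omega Y(\mathbf x)=\frac{\omega^{(d-1)/2}}{(2\pi)^{d/2}}\int_{S^{d-1}}e^{i\omega\mathbf n\cdot\mathbf x}\,Y(\mathbf n)\,d\mathbf n .
$$

Since $\|v\psi_{\rm in}(t)\|$ decreases rapidly as $|t|\to\infty$, the formula

$$
(\psi(t),\phi(t))=(\psi_{\rm in}(t),0)-i\int_{-\infty}^te^{-i(t-s)H}\,(0,v\psi_{\rm in}(s))\,ds \tag{1.2}
$$

defines the solution that approaches $(\psi_{\rm in},0)$ in the distant past. Our object is

$$P(t)=\|\phi(t)\|^2 .$$

The results are as follows.

1. *General densities.* Theorem 2.1 gives $P(t)\le Ct^{-1/(d+1)}$ with no regularity or nontrapping hypothesis.
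2. *Uniform clouds.* If the boundary is smooth and there are no cavities, Theorem 3.4 gives $ct^{-2/3}\le P(t)\le Ct^{-2/(d+2)}$ for every resonant pulse. In particular, the mean time spent in the atoms is infinite. This confirms the prediction of [11].
3. *The ball.* Theorem 3.6 computes $\lim t^{2/3}P(t)$, which is finite. The lower bound is therefore optimal.
4. *Dependence on the shape.* Theorem 3.8 shows that $t^{2/3}P(t)\to\infty$ for every analytic, positively curved cloud that does not have constant width. Every ellipsoid other than a ball is an example.

The exponents have a simple origin. A mode of frequency $\Omega-\lambda$ has wavelength of order $\lambda$, and it couples to radiation only through a boundary layer. The total coupling in a frequency window of length $\lambda^2$ is of order $\lambda^3$. The pulse thus deposits a probability of order $\lambda^2$ within distance $\lambda$ of $\Omega$. In a ball, each partial wave has a bounded number of modes per window, so the lifetime is $\lambda^{-3}$. In other shapes as many as $\lambda^{1-d}$ modes may share the coupling.

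Several ingredients are classical. Section 2 uses Rosenblum's lemma [16, §XI.3] and a splitting in the spirit of Enss [5]. The boundary layer uses the Wiener–Hopf method [6], and related half-line problems are solved in [8, 15]. Lemma 3.3(b) is an analogue of the Kuznecov formula [18]. Lemma 3.9 adapts the defect measure approach to eigenfunction averages [2, 3] and the reflection of such measures [9] to a nonlocal operator.

Section 2 treats general densities, Section 3 treats uniform clouds, and Section 4 lists open questions. The appendices contain the analysis near the boundary.

Throughout, inner products are antilinear in the first variable, $\langle s\rangle=(1+s^2)^{1/2}$, and $\Pi(\psi,\phi)=\phi$. Functions on $D$ are extended by zero. We fix $\theta\in C_c^\infty(-2,2)$ with $0\le\theta\le1$ and $\theta=1$ on $[-1,1]$.

## 2. Decay for general densities

**Theorem 2.1.** *Let $\rho\ge0$ be bounded and compactly supported. For every pulse there is a constant $C$ such that, for $t\ge1$,*

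$$P(t)\le Ct^{-1/(d+1)},\qquad \|(i\partial_t-\Omega)\phi(t)\|\le Ct^{-3/8}.$$

The map $W:f\mapsto(\psi(0),\phi(0))$ is a wave operator. It extends to an isometry on $L^2(I;L^2(S^{d-1}))$ and satisfies $HWf=W(\omega f)$. In particular, $P$ is defined for nonsmooth $f$. We put $G=(\Lambda+1)^{-1}$.

### 2.1. Time spent in the atoms

**Lemma 2.2.** *Let $0<\lambda\le1$ and $J=\{\omega\in I:|\omega-\Omega|\ge\lambda\}$. If $f$ is bounded, measurable and supported in $J$, then*

$$\int_{\mathbb R}P(t)\,dt\le C\lambda^{-d}\|f\|_\infty^2 .$$

*If $\rho$ is constant on a ball $D$ centered at the origin, and $f$ is a scalar function times a spherical harmonic $Y$, then $\lambda^{-d}$ may be replaced by $\lambda^{-1}$, with $C$ independent of $Y$.*

*Proof.* By Plancherel's theorem, $\int|\langle\Phi,e^{-itH}Wf\rangle|^2dt\le2\pi\|f\|_\infty^2\|\Phi\|^2$ for every $\Phi$. Let $\mathsf F$ and $\mathsf A$ be the photon and atomic components of the spectral projection $1_J(H)$. Summing over an orthonormal basis of $L^2(D)$ gives

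$$\int P\,dt\le2\pi\|f\|_\infty^2\|\mathsf A\|_{HS}^2 .$$

Put $\mathsf T=(H-\Omega)^{-1}1_J(H)$, so that $\|\mathsf T\|\le1/\lambda$. The two rows of $H$ give $\mathsf A=v\mathsf F\mathsf T$ and $\mathsf F=G\mathsf F(H+1)-Gv\mathsf A$. Hence

$$\mathsf A=vG^2\mathsf F(H+1)^2\mathsf T-vG\,[Gv\mathsf A(H+1)+v\mathsf A]\,\mathsf T .$$

The operator $vG^2$ is Hilbert–Schmidt because $d\le3$. The singular values of $vG$ are $O(n^{-1/d})$, so there is a projection $Q$ of rank $O_\epsilon(\lambda^{-d})$ with $\|(1-Q)vG\|\le\epsilon\lambda$.

Write $\mathsf A=Q\mathsf A+(1-Q)\mathsf A$ and insert the last identity in the second term. For small fixed $\epsilon$ this gives $\mathsf A=\mathsf A_0+\mathcal L\mathsf A$, where $\|\mathsf A_0\|_{HS}\le C(\lambda^{-d/2}+\lambda^{-1})$ and $\mathcal L$ has norm at most $1/2$ on both bounded and Hilbert–Schmidt operators. A Neumann series proves the first claim.

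For the second claim, restrict all operators to functions $u(r)Y$. Approximating $u$ by its averages over $n$ equal intervals shows that the restriction $H^1\to L^2(D)$ has singular values $O(1/n)$ on this subspace, uniformly in $Y$. Since $\mathsf F$ is bounded into $H^1$, the singular values of $\mathsf A=v\mathsf F\mathsf T$ are at most $\min(1,C/(n\lambda))$. Their squares sum to $O(1/\lambda)$. ∎

### 2.2. Approximate monotonicity

For a vector-valued function $u$ of time, put $u^*(t)=\int\langle s\rangle^{-10}\|u(t-s)\|\,ds$. Put also $\Theta(t)=\int_t^\infty\|v\psi_{\rm in}(s)\|\,ds$.

**Lemma 2.3.** *For $t'\ge t$ and $r\ge1+2\operatorname{diam}D$,*

$$\|\phi(t')\|\le\|\phi(t)\|+C_r(Gv\phi)^*(t)+Cr^{-1}\phi^*(t)+\Theta(t). \tag{2.1}$$

*The constants do not depend on the pulse.*

*Proof.* The function $\phi$ is bounded and its frequencies lie in $I$, which excludes $0$. Thus $\phi$, $\phi'$ and suitable iterated primitives of $\phi$ have the form $\gamma*\phi$ with fixed Schwartz functions $\gamma$. They satisfy

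$$\|(\gamma*\phi)(t-s)\|\le C\langle s\rangle^{10}\phi^*(t), \tag{2.2}$$

and the same holds for $Gv\phi$. Duhamel's formula reads

$$\psi(t)=\psi_{\rm in}(t)-i\int_0^\infty e^{-is\Lambda}v\phi(t-s)\,ds. \tag{2.3}$$

Let $\psi_1$ be the last term with a factor $\theta(s/r)$ inserted, and let $\psi_2=\psi(t)-\psi_1$. Using $e^{-is\Lambda}=G(i\partial_s+1)e^{-is\Lambda}$ and integrating by parts once, we get $\|\psi_1\|\le C_r(Gv\phi)^*(t)$.

Put $k(s)=ve^{-is\Lambda}v$. Inside the light cone, the convolution kernel of $e^{-is\Lambda}$ is a constant times $s(s^2-|\mathbf x|^2)^{-(d+1)/2}$. Hence $\|k^{(n)}(s)\|\le C_ns^{-d-n}$ for $s\ge r$. For $\tau\ge0$,

$$ve^{-i\tau\Lambda}\psi_2=v\psi_{\rm in}(t+\tau)-i\int_0^\infty(1-\theta(s/r))\,k(s+\tau)\,\phi(t-s)\,ds .$$

Integrate by parts twelve times and apply (2.2) to the twelfth primitive of $\phi$. The last term is then bounded by $C\phi^*(t)\int_r^\infty s^{-2}(s+\tau)^{-d}ds$. By Duhamel's formula again,

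$$\|\Pi e^{-i(t'-t)H}(\psi_2,0)\|\le\int_0^\infty\|ve^{-i\tau\Lambda}\psi_2\|\,d\tau\le\Theta(t)+Cr^{-1}\phi^*(t).$$

The rest of the state, $(\psi_1,\phi(t))$, evolves unitarily. ∎

With $r$ fixed, (2.1) and (2.2) give

$$\|\phi(t')\|\le C\phi^*(t)+\Theta(t),\qquad t'\ge t. \tag{2.4}$$

Square this and average over $t\in[T/2,T]$. For $t'\ge T\ge1$ we obtain

$$P(t')\le\frac CT\int_{T/4}^{2T}P(t)\,dt+CT^{-9}\|f\|_{L^2}^2+C\,\Theta(T/2)^2. \tag{2.5}$$

*Proof of Theorem 2.1.* Split $f$ at $|\omega-\Omega|=\lambda$. The inner part has squared $L^2$ norm $O(\lambda)$, and Lemma 2.2 applies to the outer part. Thus $\int_0^{2T}P\,dt\le C(\lambda T+\lambda^{-d})$. Choose $\lambda=T^{-1/(d+1)}$ and use (2.5).

The function $(i\partial_t-\Omega)\phi$ is the atomic amplitude of the pulse $(\omega-\Omega)f$. Splitting this pulse dyadically in $|\omega-\Omega|$, we bound the norm of its amplitude in $L^2(0,2T)$ by

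$$C\lambda^{3/2}T^{1/2}+C\sum_{n\ge0,\ 2^n\lambda\le1}(2^n\lambda)^{1-d/2}\le C(\lambda^{3/2}T^{1/2}+\lambda^{-1/2}).$$

Choose $\lambda=T^{-1/4}$ and use (2.5). ∎

The second estimate implies that, for $t\ge1$ and all real $s$,

$$\|\phi(t-s)-e^{i\Omega s}\phi(t)\|\le C\min(1,|s|t^{-3/8}). \tag{2.6}$$

## 3. Decay for uniform inclusions

In this section $\rho=\rho_01_D$, where $D$ is a bounded open set with $C^\infty$ boundary and $\mathbb R^d\setminus\overline D$ is connected. We choose the unit of length so that $g^2\rho_0=1$.

Near $\partial D$ we use coordinates $(x,y)$, where $x$ is the signed distance to $\partial D$, positive inside, and $y$ is the nearest boundary point. We fix a cutoff $\chi(x)$ supported in this collar and equal to one near $x=0$. We write $\widetilde H^n$ for the elements of $H^n(\mathbb R^d)$ supported in $\overline D$. The dual of $H^n(D)$ is $\widetilde H^{-n}$.

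### 3.1. Integral equation formulation

Let $K(z)q=((\Lambda-z)^{-1}q)|_D$. Eliminating the photon amplitude gives

$$\mathcal R(z):=\Pi(H-z)^{-1}\Pi^*=(\Omega-z-K(z))^{-1},\qquad\operatorname{Im}z>0 .$$

The operator inverted here is the one used in [11] to define resonances.

We compare $H$ with a system that cannot radiate near $\Omega$. Choose a smooth function $e(k)\ge3\Omega$ that is constant near $0$ and equals $k$ for $k\ge4\Omega$. Define $H_0$, $K_0$ and $\mathcal R_0$ by replacing $\Lambda$ with $\Lambda_0=e(\Lambda)$. From now on $E_k$ includes restriction to $D$. Then

$$B(z):=K(z)-K_0(z)=\int_0^{4\Omega}\Big(\frac1{k-z}-\frac1{e(k)-z}\Big)E_kE_k^*\,dk .$$

The kernel of $B(z)$ converges in $C^\infty(\overline D\times\overline D)$ as $z\to\Omega$ from the upper half-plane. We denote the limiting operators by $B$ and $K(\Omega)$, and note that $B-B^*=2\pi iE_\Omega E_\Omega^*$.

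**Proposition 3.1.** *The operators $K_0(\Omega)$ and $K(\Omega)$ are isomorphisms from $\widetilde H^{-1/2}$ to $H^{1/2}(D)$. If either of them maps $\sigma$ into $C^\infty(\overline D)$, then*

$$\sigma=b(y)\chi(x)\sigma_0(x)+\sigma_1,\qquad\sigma_0(x)=(\pi x)^{-1/2}e^{-x}1_{x>0}, \tag{3.1}$$

*with $b\in C^\infty(\partial D)$ and $\sigma_1\in\widetilde H^{3/4}$. If $K(\Omega)\sigma=E_\Omega Y$ with $0\ne Y\in L^2(S^{d-1})$, then $b\not\equiv0$.*

We call $b$ the *edge coefficient* of $\sigma$.

*Proof.* The operator $K_0(\Omega)$ is coercive and $B$ is compact. For the first assertion it therefore suffices to show that $K(\Omega)$ is injective.

Suppose $K(\Omega)\sigma=0$. The imaginary part of $\langle\sigma,K(\Omega)\sigma\rangle$ gives $E_\Omega^*\sigma=0$. Thus the outgoing solution of $(-\Delta-\Omega^2)u=\sigma$ has zero far field. By Rellich's lemma and analyticity, $u$ vanishes on the connected set $\mathbb R^d\setminus\overline D$, so $u\in\widetilde H^{3/2}$. In $D$ we have $(\Lambda+\Omega)u=K(\Omega)\sigma=0$. Pairing with $u$ gives $u=0$, and hence $\sigma=0$.

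The expansion (3.1) is proved for $K_0(\Omega)$ in Appendix A. It follows for $K(\Omega)$ because $B\sigma$ is smooth.

Finally, applying $-\Delta-\Omega^2$ to $K(\Omega)\sigma=E_\Omega Y$ gives $(\Lambda+\Omega)\sigma=0$ in $D$. If $b=0$, then $\sigma\in\widetilde H^{1/2}$, where $C_c^\infty(D)$ is dense. Pairing with $\sigma$ gives $\sigma=0$. The analytic function $E_\Omega Y$ then vanishes identically, so $Y=0$. ∎

### 3.2. Modes near the atomic frequency

For $\omega<3\Omega$ the operator $K_0(\omega)$ is compact and positive definite. Hence the spectrum of $H_0$ below $3\Omega$ consists of eigenvalues $\omega_j=\Omega-\lambda_j$, with $\lambda_j\searrow0$, and of the point $\Omega$, which is not an eigenvalue. Let $(\psi_j,\phi_j)$ be real orthonormal eigenvectors. From $\psi_j=-(\Lambda_0-\omega_j)^{-1}\phi_j$ and $K_0(\omega_j)\phi_j=\lambda_j\phi_j$ we obtain

$$\|\psi_j\|^2\le C\lambda_j,\qquad\psi_j=-\lambda_j\phi_j\ \text{ in }D. \tag{3.2}$$

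For $w\in C^\infty(\overline D)$, let $b_w$ be the edge coefficient of $K_0(\Omega)^{-1}w$. The next result is proved in Appendix B. It says that a smooth source launches a short wave from the boundary along the inward normals.

**Proposition 3.2.** *There is a universal constant $\kappa$ with $|\kappa|=\sqrt2$ such that the following holds. For $w\in C^\infty(\overline D)$ and $L\ge1$, put*

$$z=\Omega-\lambda+iL\lambda^2,\qquad u_{\lambda,L}=\kappa\,b_w(y)\chi(x)e^{-Lx+ix/\lambda}\quad\text{in }D .$$

*Then, with $C_w$ independent of $L$,*

$$\limsup_{\lambda\searrow0}\big\|\lambda^{1/2}(H_0-z)^{-1}(0,w)-(0,u_{\lambda,L})\big\|\le C_wL^{-3/2}.$$

**Lemma 3.3.** *Let $X=H^n(D)$ with $n$ sufficiently large, and put $m_j=\|\phi_j\|_{X'}^2$. Let $w\in C^\infty(\overline D)$.*

(a) *For small $\lambda>0$,*

$$\sum_{|\lambda_j-\lambda|\le\lambda^2}m_j\le C\lambda^3,\qquad\sum_{\lambda_j\le\lambda}m_j\le C\lambda^2,\qquad\sum_{\lambda_j\ge\lambda}\frac{m_j}{\lambda_j^2}\le C\log\frac1\lambda .$$

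(b) *As $\lambda\to0$,*

$$\sum_{\lambda_j\le\lambda}|\langle\phi_j,w\rangle|^2=\Big(\frac1{2\pi}\|b_w\|_{L^2(\partial D)}^2+o(1)\Big)\lambda^2 .$$

(c) *If $\lambda\to0$ along a sequence and the unit vectors $\Phi$ satisfy $\|(H_0-\Omega+\lambda)\Phi\|=o(\lambda^2)$, then*

$$\limsup\big|\lambda^{-3/2}\langle\Pi\Phi,w\rangle+iL\langle\Pi\Phi,u_{\lambda,L}\rangle\big|\le C_wL^{-1/2}.$$

(d) *Fix $0<\delta\le1$. Let $\operatorname{Im}z>0$, $\lambda=\Omega-\operatorname{Re}z$ and $\zeta=|z-\Omega|\to0$. As operators from $X$ to $X'$,*

$$\mathcal R_0(z)=-K_0(\Omega)^{-1}+\sum_{|\lambda_j-\lambda|\le\delta\lambda^2}\frac{\phi_j\langle\phi_j,\cdot\rangle}{\omega_j-z}+O_\delta\Big(\zeta\log\frac1\zeta\Big).$$

*Proof.* (a) Apply the uniform boundedness principle on $C^\infty(\overline D)$ to Proposition 3.2 with $L=1$. There is $n_0$ such that $\|(H_0-z)^{-1}(0,w)\|\le C\lambda^{-1/2}\|w\|_{H^{n_0}}$. Hence

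$$\sum_{|\lambda_j-\lambda|\le\lambda^2}|\langle\phi_j,w\rangle|^2\le C\lambda^3\|w\|_{H^{n_0}}^2. \tag{3.3}$$

For $n>n_0+d/2$ the embedding $X\subset H^{n_0}(D)$ is Hilbert–Schmidt. Summing (3.3) over an orthonormal basis of $X$ gives the first bound. The other two follow by grouping the terms according to the integer part of $1/\lambda_j$.

(b) We have $L\|u_{\lambda,L}\|^2=\|b_w\|^2+O(1/L)$. Proposition 3.2 and the spectral theorem give

$$\sum_j\frac{L\lambda^2\,|\langle\phi_j,w\rangle|^2}{(\lambda-\lambda_j)^2+L^2\lambda^4}=\lambda\big(\|b_w\|^2+O(1/L)+o(1)\big).$$

Integrate over $0<\lambda<h$. The resulting coefficients of $|\langle\phi_j,w\rangle|^2$ are bounded. They tend to $\pi$ uniformly for $\lambda_j\le(1-\epsilon)h$, and they are $O_{\epsilon,L}(h^3/\lambda_j^2)$ for $\lambda_j\ge(1+\epsilon)h$. By (a), the intermediate terms contribute $O(\epsilon h^2)$ and the last terms contribute $o(h^2)$. Let $h\to0$, then $\epsilon\to0$, then $L\to\infty$.

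(c) Write $\langle\Pi\Phi,w\rangle=\langle(H_0-\bar z)\Phi,(H_0-z)^{-1}(0,w)\rangle$, and note that $(H_0-\bar z)\Phi=iL\lambda^2\Phi+o(\lambda^2)$.

(d) Up to a term analytic near $\Omega$, the operator $\mathcal R_0(z)$ is the sum of the displayed rank-one terms over all $j$. By (a), this expression converges in norm at $z=\Omega$ to an operator $M$. The $j$th term differs from its value at $\Omega$ by at most $m_j\zeta/(\lambda_j|\omega_j-z|)$.

Group the terms as in (a). The ranges $\lambda_j\ge2\zeta$ and $\lambda_j\le\zeta/2$ contribute $O(\zeta\log(1/\zeta))$ and $O(\zeta)$. The remaining range has $O(1/\zeta)$ groups, each of weight $O(\zeta^3)$, spaced by about $\zeta^2$. Omitting the displayed terms, they contribute $O_\delta(\zeta\log(1/\zeta))$. The values at $\Omega$ of the displayed terms sum to $O(\zeta^2)$. This proves (d) with $M$ in place of $-K_0(\Omega)^{-1}$.

The same estimate holds at the real point $z=\Omega+\zeta$. There $q=-\mathcal R_0(z)w$ solves $(\zeta+K_0(z))q=w$. By coercivity $q$ is bounded in $\widetilde H^{-1/2}$, and any weak limit solves $K_0(\Omega)\sigma=w$. Thus $M=-K_0(\Omega)^{-1}$. ∎

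### 3.3. Upper and lower bounds

**Theorem 3.4.** *For every resonant pulse there are $c,C>0$ such that, for all large $t$,*

$$ct^{-2/3}\le P(t)\le Ct^{-2/(d+2)}.$$

*The upper bound also holds for nonresonant pulses.*

We first pass to the frequency domain. For $z=\omega+i\eta$ put $q(z)=\mathcal R(z)E_\omega f(\omega)$. Let $\phi^\eta$ be the atomic component of (1.2) with a factor $e^{-\eta(t-s)}$ inserted in the integral. Then

$$\phi^\eta(t)=-\int e^{-i\omega t}q(\omega+i\eta)\,d\omega,\qquad\int\|\phi^\eta\|^2dt=2\pi\int\|q\|^2d\omega. \tag{3.4}$$

Suppose that $\|v\psi_{\rm in}(s)\|\le N\lambda\langle\lambda s\rangle^{-10}$ and $\eta\le\lambda\le1$. Splitting the integral at $s=t/2$ gives

$$\|\phi^\eta(t)-1_{t>0}e^{-\eta t}\phi(t)\|\le CN\Big(\frac\eta\lambda e^{-\eta|t|/2}+\langle\lambda t\rangle^{-9}\Big). \tag{3.5}$$

This applies to $f$ with $\lambda=1$. It also applies to the narrow pulse $f_\lambda=\theta((\omega-\Omega)/\lambda)f$. In both cases $N=C\|f\|_{C^{10}}$.

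Next we restore the radiation. The function $p(z)=E_\omega f(\omega)+B(z)q(z)$ satisfies

$$q(z)=\mathcal R_0(z)p(z),\qquad(1-B(z)\mathcal R_0(z))\,p(z)=E_\omega f(\omega). \tag{3.6}$$

The operator $Z=1+BK_0(\Omega)^{-1}$ is invertible on $X$, with inverse $1-BK(\Omega)^{-1}$. Put $p_0=Z^{-1}E_\Omega f(\Omega)$. Then $K_0(\Omega)^{-1}p_0=K(\Omega)^{-1}E_\Omega f(\Omega)$, so $b_{p_0}\not\equiv0$ for a resonant pulse. We shall also use

$$\|\mathcal R_0(z)\|_{X\to L^2}^2\le C+\sum_j\frac{m_j}{|\omega_j-z|^2}\qquad(z\text{ near }\Omega). \tag{3.7}$$

Call $A>0$ *$\epsilon$-admissible* if, for all sufficiently small $h$,

$$\|\mathcal R_0(\omega+i\eta)+K_0(\Omega)^{-1}\|_{X\to X'}\le\epsilon\quad\text{whenever }|\omega-\Omega|\le h,\ \ h^3/A\le\eta\le h^2 .$$

By Lemma 3.3(a),(d), the left side is at most $CA+o(1)$. Thus every sufficiently small $A$ is $\epsilon$-admissible.

**Lemma 3.5.** *There are $\epsilon,C>0$, independent of $f$, such that for every $\epsilon$-admissible $A$, all small $h$, and $h^3/A\le\eta\le h^2$,*

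$$\eta\int_{|\omega-\Omega|\le h}\|q(\omega+i\eta)\|^2d\omega\le C\|f\|_\infty^2h^2 .$$

*If $f$ is resonant, then after decreasing $\epsilon$ the left side is also at least $ch^2$, with $c>0$ independent of $A$.*

*Proof.* By (3.6) and a Neumann series, $\|p(z)\|_X\le C\|f\|_\infty$ and $p(z)=p_0+O(\epsilon)+o(1)$ in $X$. By (3.7) and Lemma 3.3(a),

$$\eta\int_{|\omega-\Omega|\le h}\|\mathcal R_0\|_{X\to L^2}^2\,d\omega\le Ch^2+C\eta h\log(1/h)\le Ch^2 .$$

This proves the upper bound. For the lower bound, use $\|(H_0-z)^{-1}(0,p_0)\|\le C\|\mathcal R_0(z)p_0\|$ and Lemma 3.3(b) to get

$$\eta\int_{|\omega-\Omega|\le h}\|\mathcal R_0p_0\|^2d\omega\ge c\sum_{\lambda_j\le h/2}|\langle\phi_j,p_0\rangle|^2\ge c'h^2 .$$

The same integral for $p(z)-p_0$ is at most $(C\epsilon^2+o(1))h^2$. ∎

*Proof of Theorem 3.4.* **Upper bound.** Let $P_\lambda$ belong to the pulse $f_\lambda$, and put $\eta=\lambda^2=1/T$. Lemma 3.5 with $h=2\lambda$, together with (3.4) and (3.5), gives $\int_{T/4}^{2T}P_\lambda\,dt\le C\lambda^2T$. By (2.5), $P_\lambda(t)\le C\lambda^2$ for all $t\ge\lambda^{-2}$.

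Now apply Lemma 2.2 to $f-f_\lambda$. For every $T\ge4\lambda^{-2}$ we obtain

$$\int_{T/4}^{2T}P\,dt\le C\|f\|_{C^{10}}^2(\lambda^2T+\lambda^{-d}). \tag{3.8}$$

Choose $\lambda=T^{-1/(d+2)}$ and use (2.5).

**Lower bound.** Let $A$ be admissible for both parts of Lemma 3.5. For large $t$ and a small constant $\delta\le1/8$, put $\eta=\delta/t$ and $h=(A\eta)^{1/3}$. Write $F_\eta(s)=1_{s>0}e^{-\eta s}\phi(s)$. Let $\mathsf P_h$ be the projection onto the frequencies $|\omega-\Omega|\le h$. By Lemma 3.5, (3.4) and (3.5), the norms in $L^2(ds)$ satisfy

$$\|\mathsf P_hF_\eta\|\ge ch\eta^{-1/2}-C,\qquad\|\mathsf P_{2h}F_{1/t}\|\le Cht^{1/2}+C .$$

We have $\theta(s/t)F_\eta=\theta(s/t)e^{(1-\delta)s/t}F_{1/t}$. The Fourier transform of the scalar factor has bounded $L^1$ norm, and its mass outside $[-h,h]$ is $O((ht)^{-2})$. Therefore

$$\|\mathsf P_h(\theta(\cdot/t)F_\eta)\|\le C\delta^{1/2}h\eta^{-1/2}+C .$$

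Fix $\delta$ small, independently of $A$. Since $h\eta^{-1/2}\to\infty$, it follows that $\|(1-\theta(\cdot/t))F_\eta\|\ge\frac c2h\eta^{-1/2}$ for large $t$. Thus $\sup_{s\ge t}\|\phi(s)\|\ge c'h$. By (2.4) and (2.6), this supremum is at most $C\|\phi(t)\|+Ct^{-3/8}$. We conclude that

$$\liminf_{t\to\infty}t^{2/3}P(t)\ge cA^{2/3}, \tag{3.9}$$

with $c>0$ independent of $A$. ∎

### 3.4. Exact asymptotics for the ball

Let $D=\{|\mathbf x|<R\}$. For a normalized spherical harmonic $Y$ of degree $\ell$, let $\beta_\ell$ be the $L^2(\partial D)$ norm of the edge coefficient of $K(\Omega)^{-1}E_\Omega Y$. By Proposition 3.1, $\beta_\ell>0$.

**Theorem 3.6.** *Let $f$ be a pulse, and let $f^{(\ell)}$ be its component of degree $\ell$. Then*

$$\lim_{t\to\infty}t^{2/3}P(t)=\frac23\,\Gamma\Big(\frac23\Big)(2\pi R^2)^{1/3}\sum_{\ell\ge0}\beta_\ell^{2/3}\,\|f^{(\ell)}(\Omega)\|^2<\infty .$$

Fix a real normalized $Y$. All our operators preserve the functions $u(r)Y$. In this subsection we restrict to them and list only the corresponding eigenvalues.

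**Lemma 3.7.** *There are $\delta>0$ and a set of indices $\mathcal J$ with the following properties. Only $o(1/h)$ indices $j\notin\mathcal J$ have $\lambda_j\ge h$. For $j\in\mathcal J$ and $k\ne j$ we have $|\lambda_k-\lambda_j|\ge\delta\lambda_j^2$. For every smooth $w=u(r)Y$, as $j\to\infty$ in $\mathcal J$,*

$$|\langle\phi_j,w\rangle|^2=(R^{-1}\|b_w\|^2+o(1))\,\lambda_j^3 .$$

*Proof.* **Interior form.** Put $\mu_j=\omega_j+1/\lambda_j$. By (3.2),

$$(\Lambda_0-\mu_j)\psi_j=-\lambda_j^{-1}1_{\mathbb R^d\setminus D}\,\psi_j .$$

Apply $\Lambda_0+\mu_j$. The operator $\Lambda_0$ is pseudolocal and $\Lambda_0^2+\Delta$ is smoothing. Hence $(\Delta+\mu_j^2)\phi_j=r_j$, where $r_j=O(\lambda_j^{-3/2})$ with all derivatives on compact subsets of $D$. Subtracting $\mu_j^{-2}r_j=O(\lambda_j^{1/2})$ from $\phi_j$ makes the right side bounded. Variation of constants in the radial equation then gives

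$$\phi_j=r^{(1-d)/2}\big(\alpha_j\cos(\mu_jx+\vartheta_j)+o(1)\big)Y,\qquad x=R-r, \tag{3.10}$$

locally uniformly in $0<r<R$, with $\alpha_j$ bounded.

**Amplitude.** Let $U_\epsilon=\{r<\epsilon\}\cup\{R-\epsilon<r<R\}$. As in Lemma 2.2, the restriction $H^1\to L^2(U_\epsilon)$ has singular values $O(\epsilon/n)$ for $n\ge3$. The argument given there, applied to $H_0$, yields

$$\sum_{\lambda_j\ge h}\|\phi_j\|_{L^2(U_\epsilon)}^2\le C(1+\epsilon/h).$$

Since $\|\phi_j\|\to1$, the choice $\epsilon=R/2$ shows that $O(1/h)$ indices have $\lambda_j\ge h$. By (3.10),

$$|1-R\alpha_j^2/2|\le\|\phi_j\|_{L^2(U_\epsilon)}^2+C\epsilon+o(1).$$

As $\epsilon$ is arbitrary, $\sum_{\lambda_j\ge h}|1-R\alpha_j^2/2|=o(1/h)$. Thus $\alpha_j^2\to2/R$ along a set $\mathcal J_1$ whose complement has counting function $o(1/h)$. Along $\mathcal J_1$ no mass is lost at $r=0$ or $r=R$, so (3.10) holds in $L^2(D)$.

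**Weight and phase.** Write $b_w=\beta R^{(1-d)/2}Y$, so that $|\beta|=\|b_w\|$. Insert (3.10) in Lemma 3.3(c), and let $j\to\infty$ in $\mathcal J_1$ and then $L\to\infty$. The result is

$$\lambda_j^{-3/2}\langle\phi_j,w\rangle=-\tfrac i2\kappa\beta\alpha_je^{-i\vartheta_j}+o(1).$$

Taking the modulus proves the asserted formula. By Proposition 3.1 there is a real $w$ with $\beta\ne0$. For this $w$, both $\beta$ and the left side are real, so $\vartheta_j$ converges modulo $\pi$.

**Separation.** Suppose that distinct large $j,k\in\mathcal J_1$ have $|\mu_j-\mu_k|\le1/R$. Then (3.10) gives $|\langle\phi_j,\phi_k\rangle|\ge\sin1-o(1)$. This contradicts $\langle\phi_j,\phi_k\rangle=-\langle\psi_j,\psi_k\rangle\to0$.

To obtain $\mathcal J$, remove from $\mathcal J_1$ finitely many indices, and also every $j$ with $|\mu_j-\mu_k|\le1/R$ for some $k\notin\mathcal J_1$. Each large $k$ removes at most two indices. ∎

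*Proof of Theorem 3.6.* Expand $f=\sum_Yf_Y(\omega)Y$ in a real orthonormal basis of spherical harmonics. Then $P=\sum_YP_Y$. By the second part of Lemma 2.2, (3.8) holds for each term with $\lambda^{-1}$ in place of $\lambda^{-d}$. Taking $\lambda=T^{-1/3}$ gives

$$P_Y(t)\le C\|f_Y\|_{C^{10}}^2\,t^{-2/3} \tag{3.11}$$

uniformly in $Y$. Moreover $\sum_Y\|f_Y\|_{C^{10}}^2\le C\|f\|_{H^{11}}^2$. By dominated convergence it suffices to treat $f=f_YY$.

**Step 1: the relevant frequencies.** Put $h=\eta^{1/3}$. We compute the limit of $h\int\|q(\omega+i\eta)\|^2d\omega$ as $\eta\to0$. Let $M$ be large.

- The range $|\omega-\Omega|\le h/M$ contributes $O(M^{-2})$, by Lemma 3.5.
- The range $|\omega-\Omega|\ge Mh$ contributes $O(M^{-1})$. This follows from Lemma 2.2, (3.4) and (3.5), applied to $f-f_\lambda$ with $\lambda=Mh/2$.
- The range $h/M\le\omega-\Omega\le Mh$ contributes $o(1)$. Here $p(z)$ is bounded by Lemma 3.3(d), and (3.7) is $O(\log(1/h))$.

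It remains to consider $h/M\le\Omega-\omega\le Mh$. Put $I_j=\{|\omega-\omega_j|\le N\eta\}$, with $N$ large depending on $M$. Outside all the $I_j$, the sum in Lemma 3.3(d) is $O_M(1/N)$, so $p(z)$ is bounded. By (3.7), this set contributes $O_M(1/N)+o(1)$.

**Step 2: exceptional modes.** Let $\Psi=(H-z)^{-1}(0,E_\omega f(\omega))=(-(\Lambda-z)^{-1}q,q)$. Then

$$\eta\|\Psi\|^2=\operatorname{Im}\langle E_\omega f(\omega),q\rangle\le C\|E_\omega^*q\| .$$

In the identity $\|(\Lambda-z)^{-1}q\|^2=\int\|E_k^*q\|^2|k-z|^{-2}dk$, keep only $|k-\omega|\le\eta$. Since $E_k$ is Lipschitz in $k$ near $\Omega$, we get $\|E_\omega^*q\|^2\le C\eta\|\Psi\|^2$. The two inequalities imply $\eta\|q\|^2\le C$. Hence each $I_j$ contributes $O(Nh)$, and the indices $j\notin\mathcal J$ contribute $o(1)$ in total.

**Step 3: isolated modes.** Let $j\in\mathcal J$ and $\omega\in I_j$. Lemma 3.3(d) gives

$$1-B(z)\mathcal R_0(z)=Z-\frac{B\phi_j\langle\phi_j,\cdot\rangle}{\omega_j-z}+o(1).$$

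The rank-one term is bounded, because $m_j=O(\eta)$. Put $p_Y=Z^{-1}E_\Omega Y$ and $\Sigma_j=\langle\phi_j,Z^{-1}B\phi_j\rangle=O(\eta)$. Since $BZ^*-ZB^*=B-B^*$, rotational symmetry and Lemma 3.7 give

$$\gamma_j:=\operatorname{Im}\Sigma_j=\pi|\langle\phi_j,p_Y\rangle|^2=(\gamma+o(1))\lambda_j^3,\qquad\gamma=\pi\beta_\ell^2/R .$$

In particular $|\omega_j-z-\Sigma_j|\ge\eta$, so the rank-one perturbation of $Z$ has a uniformly bounded inverse. Solving (3.6), we find

$$q(z)=\frac{f_Y(\Omega)\langle\phi_j,p_Y\rangle}{\omega_j-z-\Sigma_j}\,\phi_j+o(\eta^{-1/2})\quad\text{in }L^2(D).$$

Here the rest of the spectrum of $H_0$ contributes only $O(h^{-1/2})$, by Lemma 3.3(a) and the separation in Lemma 3.7. Integration gives

$$\int_{I_j}\|q\|^2d\omega=|f_Y(\Omega)|^2\frac{\gamma_j}{\eta+\gamma_j}+O_M(1/N)+o(1).$$

Compare Lemma 3.3(b) with Lemma 3.7 for $w=p_Y$. The exceptional modes carry negligible weight by (3.3). It follows that $h\sum_{j\in\mathcal J}\delta_{\lambda_j/h}$ converges vaguely on $(0,\infty)$ to $(R/\pi)\tau^{-2}d\tau$. Let $\eta\to0$, then $N\to\infty$, then $M\to\infty$. We obtain

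$$\lim_{\eta\to0}h\int\|q\|^2d\omega=|f_Y(\Omega)|^2\frac R\pi\int_0^\infty\frac{\gamma\tau\,d\tau}{1+\gamma\tau^3}=\frac{2R}{3\sqrt3}\gamma^{1/3}|f_Y(\Omega)|^2 .$$

Let $C_Y$ be the constant in the theorem for this pulse. By (3.4), (3.5) and $\Gamma(1/3)\Gamma(2/3)=2\pi/\sqrt3$,

$$(2\eta)^{1/3}\int_0^\infty e^{-2\eta t}P(t)\,dt\to\Gamma(1/3)\,C_Y .$$

Karamata's Tauberian theorem for nonnegative functions [7, §XIII.5] yields

$$T^{-1/3}\int_0^TP(t)\,dt\to3C_Y. \tag{3.12}$$

**Step 4: removal of the time average.** We have $K(\Omega)=i\int_0^\infty e^{i\Omega s}k(s)\,ds$ and $\|k(s)\|\le C\langle s\rangle^{-2}$. Insert (2.6) in (2.3), and use $\psi|_D=(i\partial_t-\Omega)\phi$ with Theorem 2.1. This gives

$$K(\Omega)\phi(t)=O(t^{-3/8}\log t)=o(t^{-1/3}).$$

By (3.11), $t^{1/3}\phi(t)$ is bounded. Since $K(\Omega)$ is injective, $t^{1/3}\phi(t)$ tends weakly to zero. Compactness gives $\|Gv\phi(t)\|=o(t^{-1/3})$. Lemma 2.3, with $r$ arbitrarily large, now shows that

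$$\sup_{t'\ge t}P(t')\le P(t)+o(t^{-2/3}).$$

Up to $o(t^{-2/3})$, the value $P(t)$ therefore lies between the averages of $P$ over $[t,(1+\epsilon)t]$ and $[(1-\epsilon)t,t]$. Evaluate these by (3.12) and let $\epsilon\to0$. ∎

### 3.5. Dependence on the shape

Let $D$ be convex with positive principal curvatures. Call $y\in\partial D$ *returning* if the billiard trajectory that leaves $y$ along the inward normal meets $\partial D$ perpendicularly at a later time.

**Theorem 3.8.** *If the returning points have measure zero, then $t^{2/3}P(t)\to\infty$ for every resonant pulse. This is the case whenever $\partial D$ is real analytic and $D$ does not have constant width.*

The proof rests on the following lemma, which is proved in Appendix C.

**Lemma 3.9.** *Suppose that the returning points have measure zero. Let $h,\delta\to0$ along a sequence, and let $\Phi$ be unit vectors in the span of the eigenvectors with $|\lambda_j-h|\le\delta h^2$. Then $\chi(x)e^{-ix/h}\Pi\Phi\to0$ weakly in $L^2(D)$.*

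*Proof of Theorem 3.8.* By Lemmas 3.9 and 3.3(c), $h^{-3/2}\langle\Pi\Phi,w\rangle\to0$ for each smooth $w$. Maximizing over $\Phi$ gives

$$h^{-3}\sum_{|\lambda_j-h|\le\delta h^2}|\langle\phi_j,w\rangle|^2\to0\qquad\text{as }h,\delta\to0 .$$

Sum over an orthonormal basis of $X$ consisting of smooth functions. By (3.3) and dominated convergence, the same limit holds with $m_j$ in place of $|\langle\phi_j,w\rangle|^2$. Lemma 3.3(d) with small $\delta$ then shows that every $A$ is $\epsilon$-admissible for every $\epsilon$. The first claim follows from (3.9).

Now let $\partial D$ be analytic, and suppose that the returning points have positive measure. For some $n$, the tangential momentum at the $n$th reflection vanishes for a set of starting points of positive measure. It depends analytically on the starting point, so it vanishes identically. By the first variation formula, the total length of the first $n$ chords is constant on $\partial D$.

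The largest and smallest widths of $D$ are both lengths of chords normal to $\partial D$ at each end. Along such a chord, the total length is $n$ times the width. Hence the two widths agree. ∎

## 4. Discussion

The pulses considered here contain no frequencies near zero, so the tails we have found are unrelated to the threshold tail of [12]. They are produced by the modes near $\Omega$, and they depend on the billiard flow in the cloud. Three questions remain open.

1. (Optimality of the upper bounds) We have not shown that either $2/(d+2)$ or $1/(d+1)$ is attained. The mode count in the introduction suggests that $2/(d+2)$ is the exponent of a typical smooth shape.
2. (Bodies of constant width) Theorem 3.8 gives a necessary condition for the rate $t^{-2/3}$. Does a nonspherical body of constant width attain this rate?
3. (Soft edges) The exponent $2/3$ comes from the jump of $\rho$ at the boundary. What replaces it when $\rho$ vanishes continuously?

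## Appendix A. The edge singularity

Put $\mathsf m=(\Lambda_0-\Omega)^{-1}$, a classical pseudodifferential operator with principal symbol $|\boldsymbol\xi|^{-1}$. Let $\mathsf k=(1-\partial_x^2)^{-1/2}$ act in the normal variable, and put $\mathcal H^t=C^\infty(\partial D;H^t(\mathbb R))$.

Since $|\nabla x|=1$, stationary phase gives

$$\mathsf m(b\chi e^{ix\xi})=e^{ix\xi}\big(b\chi\langle\xi\rangle^{-1}+r_b(\mathbf x,\xi)\big)$$

in the collar. Here $r_b$ is a symbol of order $-2$ in $\xi$, depending continuously on $b\in C^\infty(\partial D)$. Away from $\operatorname{supp}\chi$, the left side decreases rapidly in $\xi$. Integrating in $\xi$ and expanding in Laplace eigenfunctions of $\partial D$, we obtain

$$\mathsf m(\chi U)=\chi\,\mathsf kU+\mathcal NU. \tag{A.1}$$

For $t\ge-2$, the remainder $\mathcal N$ maps $\mathcal H^t$ continuously into $H^{t+2}(D)$. After a cutoff to the collar, it maps $\mathcal H^t$ into $\mathcal H^{t+2}$.

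*Proof of (3.1).* Let $K_0(\Omega)\sigma$ be smooth. By ellipticity, $\sigma$ is smooth inside $D$. Difference quotients along vector fields tangent to $\partial D$ preserve $\widetilde H^{-1/2}$, and their iterated commutators with $\mathsf m$ are uniformly bounded from $H^{-1/2}$ to $H^{1/2}$. By coercivity and induction, all tangential derivatives of $\sigma$ lie in $\widetilde H^{-1/2}$.

Let $U=\chi_1\sigma$, where $\chi_1=1$ near $x=0$ and $\chi=1$ near $\operatorname{supp}\chi_1$. We have shown that $U\in\mathcal H^t$ for $t=-1/2$. By (A.1) and pseudolocality, the restriction of $\mathsf kU$ to $x>0$ belongs to $H^{t+2}(\mathbb R_+)$, smoothly in $y$.

The function $V=(1+\partial_x)^{-1/2}U$ lies in $\mathcal H^0$ and is supported in $x\ge0$. It equals $(1-\partial_x)^{1/2}\mathsf kU$. The operator $(1-\partial_x)^{1/2}$ preserves support in $x\le0$, so the values of $V$ for $x>0$ depend only on those of $\mathsf kU$ there. Thus $V\in H^{t+1}(\mathbb R_+)$ when $\mathsf kU\in H^{t+3/2}(\mathbb R_+)$, and in our case $V\in H^{t+3/2}(\mathbb R_+)$.

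With $b(y)=V(0+,y)$, it follows that $V-be^{-x}1_{x>0}\in\mathcal H^{t+3/2}$. Since $\hat\sigma_0=(1+i\xi)^{-1/2}$, applying $(1+\partial_x)^{1/2}$ gives $U-b\sigma_0\in\mathcal H^{t+1}$. In particular $U\in\mathcal H^{-1/4}$. Repeating the argument with $t=-1/4$ proves (3.1). ∎

## Appendix B. Proof of Proposition 3.2

### B.1. The half-line profile

For $\operatorname{Re}p>0$ let

$$\varphi(p)=\exp\Big(\frac1\pi\int_0^\infty\frac{p\log(1+u)}{p^2+u^2}\,du\Big).$$

This is the outer function whose boundary values satisfy $\varphi(i\tau)\varphi(-i\tau)=|\varphi(i\tau)|^2=1+|\tau|$. Hence $|\varphi(p)|$ is comparable to $|1+p|^{1/2}$. Since $\log(1+|\tau|)$ is Lipschitz, $\varphi$ is continuous up to the imaginary axis, and $\varphi(p)=1+O(|p|\log(1/|p|))$ near $0$.

Put $\tau=\lambda\xi$ and define $F$ by

$$\hat F(\xi)=\frac{\varphi(i\tau)}{(1+i\xi)^{1/2}\,(1+iL\lambda-\tau)} .$$

This function lies in the Hardy space of the lower half-plane, so $F\in L^2(\mathbb R_+)$. The transform of $e^{-Lx+ix/\lambda}1_{x>0}$ is $i\lambda/(1+iL\lambda-\tau)$. Both this transform and $\lambda^{1/2}\hat F$ concentrate in $L^2$ at $\tau=1$. Therefore

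$$\lambda^{1/2}F+\kappa e^{-Lx+ix/\lambda}1_{x>0}\to0\ \text{ in }L^2,\qquad\kappa=e^{i\pi/4}\varphi(i). \tag{B.1}$$

Note that $|\kappa|=\sqrt2$ and $\|F\|_{H^{-1}}=O(1)$.

Call an error *negligible* if, for fixed $L$, it is the sum of a term $O(\lambda\log(1/\lambda))$ in $H^{3/4}$ and a term $o(\lambda^{3/2})$ in $L^2$. We claim that

$$(\mathsf k-\lambda+iL\lambda^2)F-\mathsf k\sigma_0\quad\text{is negligible on }x>0. \tag{B.2}$$

Indeed, direct computation gives

$$\frac1{\langle\xi\rangle}-\lambda+iL\lambda^2=\frac{(1+iL\lambda-\tau)(1+\tau)}{\langle\xi\rangle(1+|\tau|)}+O_L\Big(\frac\lambda{\langle\xi\rangle^2}+\frac{\lambda|1-\tau|}{\langle\xi\rangle}\Big).$$

On $|\tau|\le1/2$, the remainder times $\hat F$ is $O(\lambda\langle\xi\rangle^{-3/2})$. On $|\tau|>1/2$, it has $L^2$ norm $O(\lambda^2)$. It is thus negligible.

The main term times $\hat F$ equals

$$\frac{S(\xi)}{1+i\xi},\qquad S(\xi)=\frac{1+\lambda\xi}{(1-i\xi)^{1/2}\,\varphi(-i\lambda\xi)} .$$

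The function $S$ is bounded and analytic in the upper half-plane. For $x>0$ the inverse transform is therefore $S(i)e^{-x}$. In the same way, $\mathsf k\sigma_0=2^{-1/2}e^{-x}$ for $x>0$. Since $S(i)=2^{-1/2}+O(\lambda\log(1/\lambda))$, (B.2) follows.

### B.2. An approximate solution

Expand $K_0(\Omega)^{-1}w$ as in (3.1), and put $s=b\chi F+\sigma_1$. By (A.1),

$$
\begin{aligned}
-\mathcal R_0(z)^{-1}s=w&+b\chi\big[(\mathsf k-\lambda+iL\lambda^2)F-\mathsf k\sigma_0\big]-(\lambda-iL\lambda^2)\sigma_1\\
&+(K_0(z)-K_0(\Omega))s+\mathcal N\big(b(F-\sigma_0)\big).
\end{aligned}
$$

The first two errors are negligible. The third is $O(\lambda\|s\|_{H^{-1}})=O(\lambda)$ in $H^1$, so it is negligible too.

For the last error, split $F-\sigma_0$ in frequency at $|\tau|=1/2$. The low part has transform $O_L(\lambda\log(1/\lambda)\langle\xi\rangle^{1/2})$. Its $H^{-5/4}$ norm is $O_L(\lambda\log(1/\lambda))$, so its contribution is negligible. By (B.1), the high part has $H^{-2}$ norm at most $(CL^{-1/2}+o(1))\lambda^{3/2}$, with $C$ independent of $L$. Altogether,

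$$
\begin{gathered}
\mathcal R_0(z)w=-s+\mathcal R_0(z)(e_1+e_2),\\
\|e_1\|\le(C_wL^{-1/2}+o(1))\lambda^{3/2},\qquad\|e_2\|_{H^{3/4}(D)}\le C_{w,L}\,\lambda\log(1/\lambda).
\end{gathered} \tag{B.3}
$$

### B.3. Control of the errors

Self-adjointness gives $\|\mathcal R_0(z)\|\le(L\lambda^2)^{-1}$, which suffices for $e_1$.

To treat $e_2$, let $q=\mathcal R_0(z)e$ with $e\in H^{1/2}(D)$. Then

$$-\langle q,e\rangle=\langle q,K_0(z)q\rangle-(\lambda-iL\lambda^2)\|q\|^2 .$$

The imaginary part gives $\lambda^2\|q\|^2\le|\langle q,e\rangle|$. The real part then gives $c\|q\|_{H^{-1/2}}^2\le2\lambda^{-1}|\langle q,e\rangle|$. Since $|\langle q,e\rangle|\le C\|q\|_{H^{-1/2}}\|e\|_{H^{1/2}(D)}$, we obtain

$$\|\mathcal R_0(z)\|_{H^{1/2}(D)\to L^2}\le C\lambda^{-3/2}. \tag{B.4}$$

Inserting this in (B.3) shows that $\|\mathcal R_0(z)w\|=O(\lambda^{-1/2}\log(1/\lambda))$ for every smooth $w$. For fixed $L$, uniform boundedness yields $n_1\ge1$ such that $\|\mathcal R_0(z)\|_{H^{n_1}(D)\to L^2}\le C\lambda^{-1}$. Interpolation with (B.4) gives

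$$\|\mathcal R_0(z)\|_{H^{3/4}(D)\to L^2}\le C\lambda^{-3/2+\epsilon}$$

for some $\epsilon>0$. Hence $\mathcal R_0(z)e_2=o(\lambda^{-1/2})$.

By (B.1) and (B.3), $\limsup\|\lambda^{1/2}\mathcal R_0(z)w-u_{\lambda,L}\|\le C_wL^{-3/2}$. The photon component of $(H_0-z)^{-1}(0,w)$ is $-(\Lambda_0-z)^{-1}\mathcal R_0(z)w$. It obeys the required bound because $u_{\lambda,L}\to0$ in $H^{-1}$. ∎

## Appendix C. Proof of Lemma 3.9

Put $q=\Pi\Phi$. Eliminating the photon component gives

$$(h^{-1}K_0(\Omega-h)-1)\,q=o(h)\quad\text{in }L^2(D). \tag{C.1}$$

Moreover, $q$ is the restriction to $D$ of the photon component of $(H_0-\Omega)^{-1}\Phi$. Hence $\|h\nabla q\|_{L^2(D)}\le C$, and the zero extension satisfies $\|q\|_{H^{1/4}(\mathbb R^d)}\le Ch^{-1/4}$.

Pass to a subsequence along which this extension has a semiclassical measure $\mathfrak m$ [19, Chapter 5]. It has mass at most one, and the last bound shows that no mass escapes to infinite frequency.

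By (C.1), the part of $\mathfrak m$ over $D$ with $\boldsymbol\xi\ne0$ is supported on $|\boldsymbol\xi|=1$ and is invariant under motion along straight lines. It thus has the form $\mathfrak n\otimes ds$, where $\mathfrak n$ is a measure on oriented chords. If $l$ denotes chord length, then $\int l\,d\mathfrak n\le1$. We label a chord by its initial point and tangential momentum $(y,\xi')$, with $|\xi'|<1$, and denote the billiard map by $\mathcal B$.

### C.1. The reflection law

We show that $\mathcal B_*\mathfrak n=\mathfrak n$ on $\{\xi'\ne0\}$.

Work with half-densities in a boundary chart. There $|\boldsymbol\xi|$ becomes $\mathsf p=(\xi^2+|\xi'|_{x,y}^2)^{1/2}$, where $\xi$ is dual to $x$. Let $a_0(y,\xi')\ge0$ be smooth and compactly supported in $0<|\xi'|<1$. Put $a=a_0\,\theta(x/\epsilon)$ with $\epsilon$ small.

The semiclassical Weyl quantizations of $a$ and $x\xi a$ are symmetric and preserve support in $x\ge0$. Both map $q$ to bounded sequences in $L^2$. For $x\xi a$ this follows from the bound on $h\nabla q$, because the factor $x$ removes the jump at the boundary. We may therefore pair these sequences with (C.1).

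Since $a$ vanishes near $\xi'=0$, chart cutoffs and low frequencies cause errors $O(h^\infty)$. At the remaining frequencies, $h^{-1}(\Lambda_0-\Omega+h)^{-1}$ is a symmetric semiclassical operator of order $-1$ with principal symbol $\mathsf p^{-1}$. Take the real part of the first pairing, and the imaginary parts of both pairings divided by $h$. The symbol calculus [19, Chapter 4] gives

$$\int a(\mathsf p^{-1}-1)\,d\mathfrak m=0,\qquad\int\{\mathsf p^{-1},a\}\,d\mathfrak m=0,\qquad\int\{\mathsf p^{-1},x\xi a\}\,d\mathfrak m=0 .$$

Let $\epsilon\to0$ in the third identity. By dominated convergence,

$$\int_{x=0}a_0\,\xi^2\mathsf p^{-3}\,d\mathfrak m=0 .$$

Thus any boundary mass with $0<|\xi'|<1$ lies on $\xi=0$. The first identity now gives $\int_{x=0}a_0(|\xi'|^{-1}-1)\,d\mathfrak m=0$, so there is no such mass.

The second identity therefore involves only the interior measure, and it says that $\int\{\mathsf p,a\}\,d\mathfrak n\,ds=0$. Integrating along each chord gives $\int(a_0\circ\mathcal B-a_0)\,d\mathfrak n=0$, as claimed.

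### C.2. Nonreturning normals carry no mass

Every billiard trajectory in $D$ has infinite length. To see this, let $\vartheta_k$ be the angle between its $k$th chord and the boundary. Positive curvature implies that the chord has length comparable to $\vartheta_k$, and that $\vartheta_{k+1}=\vartheta_k(1+O(\vartheta_k))$. If $\sum\vartheta_k$ were finite, this relation would force $\vartheta_k$ to have a positive limit, a contradiction.

Let $\mathcal S$ be the set of chords that leave a nonreturning point normally. For $k\ge1$, the set $\mathcal B^k\mathcal S$ lies in $\{\xi'\ne0\}$. Since $\mathcal B$ is injective, the sets $\mathcal B^k\mathcal S$, $k\ge0$, are pairwise disjoint. The reflection law gives

$$\int_{\mathcal S}\sum_{k\ge0}l\circ\mathcal B^k\,d\mathfrak n\le\int l\,d\mathfrak n\le1 .$$

The sum is infinite everywhere, so $\mathfrak n(\mathcal S)=0$.

Finally, let $q_0$ be a weak limit of $e^{-ix/h}q$ in the inner collar. Write $q=q_0e^{ix/h}+q_1$. The cross terms vanish in the semiclassical limit, so

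$$\mathfrak m\ge|q_0|^2\,d\mathbf x\otimes\delta_{\boldsymbol\xi=\nabla x}.$$

For almost every $\mathbf x$ in the inner collar, $(\mathbf x,\nabla x)$ lies on a chord of $\mathcal S$. Hence $q_0=0$. This holds along every subsequence, which proves the lemma. ∎
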